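\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Dom}{{\rm D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\pG}{{\partial G}}
\newcommand{\oG}{{\overline G}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bbR}{{\mathbb R}}

\title{Necessary and sufficient conditions for the existence of a Feller semigroup with a nonlocal boundary condition}
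\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a second-order elliptic operator in a bounded domain $G\subset\bbR^n$, $n\ge2$. The functions in its domain vanish on a closed set $\cK\subset\pG$. At every other boundary point $y$, they equal their integral with respect to a measure $\mu(y,\cdot)$ of mass at most one. Suppose that the measure is continuous in $y$ and does not confine the jumps to a compact part of $\pG\setminus\cK$. We prove that the operator generates a Feller semigroup if and only if each point of $\cK$ admits a barrier. For corner points and edges with H\"older data, we turn this into an explicit sign condition, which is again necessary and sufficient. The measure need not be atomic and may have full mass on both sides of $\cK$.
\end{abstract}

\section{Introduction and Preliminaries}

Feller~\cite{F1,F2} classified the generators of the semigroups that describe one-dimensional diffusions. In higher dimensions, Ventsel~\cite{V} found the form that the boundary condition must take. The converse question is which conditions of this form do define a generator. For transversal conditions, in which the nonlocal term has lower order, we refer to~\cite{SU,BCP,T}. The present paper concerns the nontransversal conditions
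\begin{equation}\label{bc}
u(y)=\int u(\eta)\,\mu(y,d\eta),\quad y\in\pG\setminus\cK;\qquad u(y)=0,\quad y\in\cK,
\end{equation}
where $\cK\subset\pG$ is closed and $\mu(y,\cdot)$ is a nonnegative measure of mass at most one. A particle that reaches the boundary at $y\notin\cK$ jumps according to $\mu(y,\cdot)$ and is killed with the remaining probability.

Sufficient conditions in smooth domains are due to Skubachevskii and Galakhov~\cite{S89,S95,GS98,GS01}. The closest work to ours is that of Gurevich~\cite{G}. There $G$ is a plane domain, $\cK$ is finite, and the measure is atomic. Its atoms are given by smooth transformations that reduce to rotations and homotheties near $\cK$. Theorem~5.1 of~\cite{G} yields a Feller semigroup provided that, at each point of $\cK$, the limit mass is less than one on at least one of the two adjacent sides. Perturbations of this problem are treated in~\cite{Gb,Gu}; see also~\cite{Gm}. For $\cK=\varnothing$ and weakly continuous measures concentrated in $G$, Arendt, Kunkel, and Kunze~\cite{AKK} obtained a holomorphic semigroup in Dirichlet regular domains of any dimension. Unbounded domains are considered in~\cite{K}. Examples of nonexistence appear in~\cite{S95,Gn}. In one example of~\cite{Gn}, the mass equals one on both sides of a point of $\cK$ and the transformations are rotations. To our knowledge, no criterion separating existence from nonexistence has been available, even in the setting of~\cite{G}.

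We prove two such criteria, both for all $n\ge2$. Theorem~\ref{main1} deals with an arbitrary closed set $\cK$ and general measures. It says that a Feller semigroup exists if and only if each point of $\cK$ admits a barrier. Theorem~\ref{main2} deals with corner points and edges. It associates a finite matrix $A$ and a vector $\ell$ with each orbit of points of $\cK$. A Feller semigroup exists if and only if $\lambda\ell<0$ for every stationary probability vector $\lambda$ of $A$.

Under the assumptions of~\cite{G} there are no stationary vectors, so we recover the theorem proved there. For the simplest new case, take the Laplacian in a plane angle. Let the particle jump with probability one from the side $\sigma=1,2$, by an inward rotation through the angle $\vartheta_\sigma$ and a homothety with coefficient $\chi_\sigma$. The criterion at the vertex is then
\begin{equation}\label{onecorner}
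\frac{\ln\chi_1}{\vartheta_1}+\frac{\ln\chi_2}{\vartheta_2}<0 .
\end{equation}

We use the maximum principle in place of the weighted spaces of~\cite{G}, and we borrow several ideas. The notion of an orbit and the model problem in angles are taken from~\cite{G}, and the resolvent is built from the Dirichlet problem as in~\cite{GS98,AKK}. Describing the Feller property at infinity by supersolutions goes back to Azencott~\cite{A}; see also~\cite{C}. We pass to the limit by the relaxed limits of Barles and Perthame~\cite{BP}. The test functions in the critical case are of Lamperti's type~\cite{L}. Inequality~\eqref{onecorner} is an analog of the Varadhan--Williams condition for reflected Brownian motion to hit the vertex of a wedge~\cite{VW}.

Section~\ref{s2} contains the assumptions. Barriers are studied in Sec.~\ref{s3}, the resolvent equation is solved in Sec.~\ref{s4}, and the two criteria are proved in Sec.~\ref{s5}.

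\bigskip

All functions are real-valued, and $\|\cdot\|$ is the supremum norm. We adopt the terminology of~\cite{G}. A \emph{Feller semigroup} is a strongly continuous semigroup of nonnegative contractions on a closed subspace $X\subset C(\oG)$, where $X$ is required to contain a nonnegative function $u\not\equiv0$.

\begin{theorem}[Hille--Yosida; see {\cite[Theorem 9.3.1]{T}}]\label{HY}
A linear operator $\bP$ in such a space $X$ generates a Feller semigroup if and only if its domain is dense and, for all large $q$, the operator $(q\bI-\bP)^{-1}:X\to X$ exists, is nonnegative, and has norm at most $1/q$.
\end{theorem}

\section{Setting of Nonlocal Problems}\label{s2}

Let $G\subset\bbR^n$, $n\ge2$, be a bounded connected open set, and let
$$
Pu=\sum_{j,k=1}^np_{jk}(y)u_{y_jy_k}+\sum_{j=1}^np_j(y)u_{y_j}+p_0(y)u .
$$

\begin{condition}\label{c1}
1. The matrix $(p_{jk})$ is symmetric, continuous, and positive definite on $\oG$. Further, $p_j,p_0\in L_\infty(G)$ and $p_0\le0$.

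2. Either $G$ satisfies an exterior cone condition at each boundary point, or $G$ is Dirichlet regular and the $p_{jk}$ are Dini continuous.
\end{condition}

Put $W=C(\oG)\cap W^2_{n,\loc}(G)$. Differential equations and inequalities are understood almost everywhere. We need two known facts, valid for $q>0$.

The first is the \emph{maximum principle}~\cite[Theorem 9.6]{GT}. If $u\in W^2_{n,\loc}(D)$ and $Pu-qu\ge0$ in an open set $D\subset G$, then $u$ has no positive local maximum in $D$. If $u\in W$, $u\ge0$, and $Pu-qu\le0$ in $G$, then $u>0$ in $G$ or $u\equiv0$.

The second is that, for $f\in L_\infty(G)$ and $\varphi\in C(\pG)$, the problem $qu-Pu=f$, $u|_{\pG}=\varphi$ has a unique solution $u\in W$; see~\cite[Theorem 9.30]{GT} and~\cite[Proposition 3.3]{AKK}. We write $u=\bR_qf+\bH_q\varphi$ and abbreviate $\bH_q(u|_{\pG})$ to $\bH_qu$. By the maximum principle, $\bR_q$ and $\bH_q$ are nonnegative operators, and
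\begin{equation}\label{RH}
\|\bR_q\|\le1/q,\qquad \bH_q1<1\ \text{in }G,\qquad \bH_q\varphi\le\bH_{q_0}\varphi\quad(\varphi\ge0,\ q\ge q_0>0).
\end{equation}

Let $\cK\subset\pG$ be closed, possibly empty, and put $\Gamma=\pG\setminus\cK$. For $y\in\Gamma$, let $\mu(y,\cdot)$ be a nonnegative Borel measure on $\oG\setminus\cK$ of mass at most one. Set $\bB u(y)=\int u(\eta)\mu(y,d\eta)$ and
$$
C_\cK(\oG)=\{u\in C(\oG):u|_\cK=0\},\qquad C_B(\oG)=\{u\in C_\cK(\oG):u=\bB u\text{ on }\Gamma\}.
$$

\begin{condition}\label{c2}
1. The function $\bB u$ is continuous on $\Gamma$ for every $u\in C_\cK(\oG)$.

2. There is no nonempty compact set $Z\subset\Gamma$ such that $\mu(y,Z)=1$ for all $y\in Z$.
\end{condition}

Part 2 is automatic if $\mu(y,\Gamma)<1$ for all $y$. Nothing is assumed about $\mu(y,\cdot)$ as $y$ approaches $\cK$. We study the problem
\begin{equation}\label{prob}
qu-Pu=f\ \text{ in }G,\qquad u\in C_B(\oG)\cap W .
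\end{equation}

\begin{definition}
A \emph{$q$-barrier} at $g\in\cK$ is a function $v\in C(\oG)$ with the following properties. It vanishes at $g$ and is positive in $G$. For some $\eps>0$, it belongs to $W^2_{n,\loc}(G\cap\{v<\eps\})$ and satisfies
\begin{equation}\label{bar}
Pv\le qv\ \text{ in }G\cap\{v<\eps\},\qquad \bB v\le v\ \text{ on }\Gamma\cap\{v<\eps\}.
\end{equation}
The barrier is \emph{global} if this holds with $\eps=\infty$.
\end{definition}

\begin{lemma}\label{global}
If there is a $q$-barrier at $g$, then there is a global one.
\end{lemma}
\begin{proof}
Take a concave nondecreasing function $\Theta\in C^2[0,\infty)$ with $\Theta(0)=0$ and $\Theta=1$ on $[\eps/2,\infty)$. Where $v>\eps/2$, the function $\Theta(v)$ equals its maximum $1$, so both inequalities hold for it. In $G\cap\{v<\eps\}$ we have $\nabla v\in L_{2n,\loc}$. Hence $\Theta(v)\in W^2_{n,\loc}$ there, and
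$$
(P-q)\Theta(v)=\Theta'(v)(P-q)v+\Theta''(v)\sum p_{jk}v_{y_j}v_{y_k}+(p_0-q)\big(\Theta(v)-v\Theta'(v)\big)\le0 .
$$
On $\Gamma\cap\{v<\eps\}$, Jensen's inequality and $\Theta(0)=0$ give $\bB\Theta(v)\le\Theta(\bB v)\le\Theta(v)$.
\end{proof}

We now describe corner points and edges. This structure is not used in Sec.~\ref{s4} or in Theorem~\ref{main1}.

Let $g_1,\dots,g_N\in\cK$ have disjoint neighborhoods $\cO_j$. Suppose that each $\cO_j$ carries $C^2$ coordinates $(x,z)\in\bbR^2\times\bbR^{n-2}$ with origin at $g_j$; the variable $z$ is absent if $n=2$. Let $\omega,r$ be the polar coordinates of $x$, and put $\rho=(r^2+|z|^2)^{1/2}$. For $\eta\in\cO_k$, write $k(\eta)=k$. We call $\{g_1,\dots,g_N\}$ an \emph{orbit} if the following holds with some $\gamma\in(0,1]$ and $L>0$.

\begin{condition}\label{c3}
1. In $\cO_j$ we have $\cK=\{r=0\}$ and $G=\{r>0,\ \theta_{j1}<\omega<\theta_{j2}\}$. Here the functions $\theta_{j\sigma}(r,z)\in(-\pi,\pi)$ are continuous, $\theta_{j\sigma}=(-1)^\sigma\omega_j+O(\rho^\gamma)$, and $0<\omega_j<\pi$. For $a=(j,\sigma)$, the face $\{r>0,\ \omega=\theta_{j\sigma}\}$ is denoted by $\Gamma_a$.

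2. In the variables $(x,z)$, the coefficient of $u_{x_lx_m}$ in $Pu$ is $\delta_{lm}+O(\rho^\gamma)$, $l,m=1,2$.

3. For $y\in\Gamma_a$, the measure $\mu(y,\cdot)$ is a sum of nonnegative measures $\mu'_y$ and $\mu''_y$. The mass of $\mu_y''$ is $O(r(y)^\gamma)$ as $y\to g_j$. For $y$ near $g_j$, the measure $\mu'_y$ is concentrated on the points $\eta\in\bigcup_k\cO_k$ with
$$
\Big|\ln\frac{r(\eta)}{r(y)}\Big|\le L,\qquad \big||z(\eta)|-|z(y)|\big|\le Lr(y).
$$

4. There are nonnegative measures $\nu_a$ on $\{(k,\omega,s):1\le k\le N,\ |\omega|<\omega_k,\ |s|\le L\}$ such that
\begin{equation}\label{model}
\bigg|\int\Phi\Big(k(\eta),\omega(\eta),\ln\frac{r(\eta)}{r(y)}\Big)\mu'_y(d\eta)-\int\Phi\,d\nu_a\bigg|\le C\rho(y)^\gamma\|\Phi\|_{C^1}
\end{equation}
for $y\in\Gamma_a$ near $g_j$ and all $C^1$ functions $\Phi$ on $\{1,\dots,N\}\times[-\pi,\pi]\times[-L,L]$.
\end{condition}

\begin{remark}\label{atomic}
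Let $n=2$, let $\cK$ be finite, and let $\Gamma$ consist near $\cK$ of $C^{1,\gamma}$ arcs that form angles in $(0,2\pi)$. Let $p_{jk}\in C^\gamma$. On each such arc $\Gamma_a$, let $\bB u(y)=\sum_ib_{ai}(y)u(\Omega_{ai}(y))$, where $b_{ai}\in C^\gamma$ and $\Omega_{ai}\in C^{1,\gamma}$. Suppose that $\Omega_{ai}$ takes the vertex $g_j$ to a point $g_{k_{ai}}\in\cK$ and takes $\Gamma_a$, with nonzero derivative, to an arc in $G$ that is not tangent to the sides there.

Choose affine coordinates in which part 2 holds. Then $\cK$ is an orbit, and $\nu_a$ has atoms of mass $b_{ai}(g_j)$ at the points $(k_{ai},\omega_{ai},\ln\chi_{ai})$. Here $\omega_{ai}$ and $\chi_{ai}$ are the limits of $\omega(\Omega_{ai}(y))$ and $r(\Omega_{ai}(y))/r(y)$ as $y\to g_j$. This covers the setting of~\cite{G}, where Conditions~\ref{c1} and~\ref{c2} also hold. For $n\ge3$, the same applies to $C^2$ edges of codimension two if the transformations preserve $|z|$ on $\cK$, for instance if they fix $\cK$ pointwise.
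\end{remark}

Define the $2N\times2N$ matrix $A$ and the column $\ell$ by
\begin{equation}\label{Al}
A_{aa'}=\int h_{a'}\,d\nu_a,\qquad \ell_a=\int s\,d\nu_a,\qquad
h_{(j,\sigma)}(k,\omega)=\delta_{jk}\frac{\omega_j+(-1)^\sigma\omega}{2\omega_j}.
\end{equation}
The entries of $A$ are nonnegative. The sum of its $a$th row is the mass of $\nu_a$, which is at most one. A row vector $\lambda\ge0$ is called \emph{stationary} if $\lambda A=\lambda$ and $\sum_a\lambda_a=1$.

\begin{condition}\label{c4}
Every stationary vector $\lambda$ satisfies $\lambda\ell=\sum_a\lambda_a\ell_a<0$.
\end{condition}

The function $h_a$ is the probability that planar Brownian motion leaves the angle through the side $a$. Thus $\lambda\ell$ is the mean increment of $\ln r$ per jump in the model problem. The next theorem is proved in Sec.~\ref{s3}.

\begin{theorem}\label{local}
Let Condition~\ref{c1} hold, let $\{g_1,\dots,g_N\}$ be an orbit, and let $q>0$. Then all the points $g_j$ admit $q$-barriers if and only if Condition~\ref{c4} holds.
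\end{theorem}

\section{Nonlocal Problems near Corner Points and Edges}\label{s3}

Fix an orbit. For $\xi\in\bbR^{2N}$, put $\psi=\sum_a\xi_ah_a$. The function $\psi(j,\omega)$ is affine in $\omega$ and equals $\xi_{(j,\sigma)}$ at $\omega=(-1)^\sigma\omega_j$. Moreover,
$$
\int(s+\psi)\,d\nu_a=\ell_a+(A\xi)_a .
$$

\begin{lemma}\label{alt}
1. If Condition~\ref{c4} holds, then there is $\xi$ such that $\int(s+\psi)\,d\nu_a<\xi_a$ for all $a$.

2. If Condition~\ref{c4} fails, then there are $\xi$ and a nonempty set $J\subset\{1,\dots,N\}$ with the following property. For each $a\in J\times\{1,2\}$, the measure $\nu_a$ is a probability measure concentrated on $\{k\in J\}$, and $\int(s+\psi)\,d\nu_a\ge\xi_a$.
\end{lemma}
\begin{proof}
1. If there is no such $\xi$, the affine subspace $\{(I-A)\xi-\ell:\xi\in\bbR^{2N}\}$ misses the open positive orthant. Separating these two convex sets, we find $\lambda\ge0$, $\lambda\ne0$, with $\lambda((I-A)\xi-\ell)\le0$ for all $\xi$. Then $\lambda A=\lambda$ and $\lambda\ell\ge0$, contrary to Condition~\ref{c4}.

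2. Every stationary vector is a convex combination of the stationary vectors of those irreducible classes on which $A$ is stochastic. Hence the stationary vector $\lambda$ of one such class $\cC$ satisfies $\kappa=\lambda\ell\ge0$. For $a\in\cC$, the measure $\nu_a$ has mass one.

Since $h_{(k,\sigma)}(k,\omega)>0$ for $|\omega|<\omega_k$, the entries $A_{a,(k,1)}$ and $A_{a,(k,2)}$ are both positive if $\nu_a$ charges the index $k$, and both zero otherwise. Each $a'\in\cC$ has $A_{aa'}>0$ for some $a\in\cC$, and the class $\cC$ is closed. Therefore $\cC=J\times\{1,2\}$ for some $J$, and $\nu_a$ is concentrated on $\{k\in J\}$ for $a\in\cC$.

By irreducibility, the range of $I-A$ restricted to $\cC$ is the annihilator of $\lambda$. So we can solve $\xi_a-(A\xi)_a=\ell_a-\kappa$, $a\in\cC$, and put $\xi_a=0$ for $a\notin\cC$.
\end{proof}

Set $E(k,\omega)=\omega_k^2-\omega^2$. A function of $(k,\omega)$ will also be regarded as a function on $\bigcup_k\cO_k\setminus\cK$. We have $r^2\Delta_x=(r\partial_r)^2+\partial_\omega^2$. If $U$ does not depend on $z$, then part 2 of Condition~\ref{c3} gives, for small $\rho$,
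\begin{equation}\label{freeze}
\big|r^2(P-q)U-r^2\Delta_xU\big|\le C\rho^\gamma\big(|U|+r|\nabla U|+r^2|\nabla^2U|\big).
\end{equation}

\begin{lemma}\label{suff}
If Condition~\ref{c4} holds, then there is a function that is a $q$-barrier at each $g_j$.
\end{lemma}
\begin{proof}
Take $\xi$ from part 1 of Lemma~\ref{alt}. Fix $\delta>0$ so small that $\tilde\psi=\psi+\delta E$ still satisfies $\int(s+\tilde\psi)\,d\nu_a<\xi_a$ for all $a$. Put $U=r^\alpha\exp(\alpha\tilde\psi)$. If $\alpha\in(0,\gamma)$ is small enough, then
$$
r^2\Delta_xU=\big(\alpha^2(1+\tilde\psi_\omega^2)-2\alpha\delta\big)U\le-\alpha\delta U
$$
and, because the mass of $\nu_a$ is at most one,
$$
\int e^{\alpha(s+\tilde\psi)}d\nu_a\le1+\alpha\int(s+\tilde\psi)\,d\nu_a+C\alpha^2<1+\alpha\xi_a\le e^{\alpha\xi_a}.
$$
Fix such an $\alpha$ and put $V=U+|z|^2$. By~\eqref{freeze},
$$
(P-q)V\le(-c+C\rho^\gamma)r^{\alpha-2}+C\quad\text{in }G
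$$
near the orbit, with $c>0$. For $y\in\Gamma_a$, we have $U(y)=r^\alpha(e^{\alpha\xi_a}+O(\rho^\gamma))$. Also $|z(\eta)|^2\le|z(y)|^2+Cr(y)$ for $\mu_y'$-almost all $\eta$. Hence~\eqref{model} yields
$$
\int V\,d\mu_y'+\mu_y''(\oG\setminus\cK)-V(y)\le(-c+C\rho^\gamma)r^\alpha+Cr+Cr^\gamma .
$$
Both right-hand sides are negative for $\rho\le\rho_0$ if $\rho_0$ is small. Choose $\eps\in(0,1)$ such that $V>\eps$ for $\rho=\rho_0$. Put $v=\min(V,\eps)$ where $\rho\le\rho_0$, and $v=\eps$ in the rest of $\oG$. Then $v$ is continuous, vanishes only on the orbit, and satisfies~\eqref{bar}.
\end{proof}

The converse has to cover the critical case $\lambda\ell=0$. For $n\ge3$, it also has to allow the particle to move along the edge to points where it is killed or driven to $\cK$. The term $\rho^\beta\sqrt t$ below accounts for this.

\begin{lemma}\label{nec}
If Condition~\ref{c4} fails and $J$ is the set from Lemma~\ref{alt}, then no point $g_j$, $j\in J$, admits a $q$-barrier.
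\end{lemma}
\begin{proof}
1. Take $\xi$ from part 2 of Lemma~\ref{alt}, and let $\beta=\gamma/8$ and $0<\eps<1$. Near the points $g_j$, $j\in J$, define for $r>0$
$$
t=-\ln r-\psi,\qquad w_\eps=1+t^{-1}+\tfrac12Et^{-3}-(\eps+\rho^\beta)\sqrt t .
$$
In $\cO_k$, $k\notin J$, put $w_\eps=0$. We work where $\rho$ is small, so that $t$ is large and
\begin{equation}\label{upper}
w_\eps\le2-(\eps+\rho^\beta)\sqrt t .
\end{equation}
We claim that there is $\rho_0>0$, independent of $\eps$, such that at the points $y$ with $\rho(y)\le\rho_0$ and $w_\eps(y)>0$
\begin{equation}\label{sub}
(P-q)w_\eps(y)>0\ \text{ if }y\in G,\qquad \int w_\eps\,d\mu_y'>w_\eps(y)\ \text{ if }y\in\Gamma .
\end{equation}

Fix such a point and put $\zeta=\eps+\rho(y)^\beta$. In the estimates of items 1--3, $r,\rho,t$ are evaluated at $y$, and the constants depend neither on $y$ nor on $\eps$. By~\eqref{upper}, $\zeta\sqrt t<2$. Since also $r\le Ce^{-t}$, we obtain
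\begin{equation}\label{small}
\rho^\gamma\le\zeta^8\le256\,t^{-4},\qquad r^\beta\sqrt t\le Ct^{-4}.
\end{equation}
The function $F(\tau)=1+\tau^{-1}-\zeta\sqrt\tau$ is decreasing, and $F''(\tau)\ge2\tau^{-3}$. Moreover, $F,F',F''$ are uniformly bounded for $\tau$ within a fixed distance of $t$. Let $U=F(t(\cdot))+\frac12E\,t(\cdot)^{-3}$. This function does not depend on $z$, and
$$
w_\eps(\eta)-U(\eta)=\big(\rho(y)^\beta-\rho(\eta)^\beta\big)\sqrt{t(\eta)},\qquad k(\eta)\in J .
$$

2. Let $y\in G$. Since $r\le\rho$, we have $r^i|\nabla^i(w_\eps-U)|\le Cr^\beta\sqrt t$ at $y$ for $i=0,1,2$. We also have $r^i|\nabla^iU|\le C$. Using $\psi_{\omega\omega}=0$ and $E_{\omega\omega}=-2$, we get
$$
r^2\Delta_xU=F''(t)(1+\psi_\omega^2)-t^{-3}+O(t^{-4})\ge t^{-3}-Ct^{-4}.
$$
Now~\eqref{freeze} and~\eqref{small} give $r^2(P-q)w_\eps\ge t^{-3}-Ct^{-4}$. This is positive for small $\rho_0$.

3. Let $y\in\Gamma_a$, $a\in J\times\{1,2\}$. For $\mu'_y$-almost all $\eta$, we have $|\rho(\eta)-\rho(y)|\le Cr$. If moreover $k(\eta)\in J$, then $t(\eta)=t+O(1)$, and so $|w_\eps(\eta)-U(\eta)|\le Cr^\beta\sqrt t$.

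Put $T(k,\omega,s)=-\ln r-s-\psi(k,\omega)$. Apply~\eqref{model} to the function $\Phi$ equal to $F(T)+\frac12ET^{-3}$ for $k\in J$ and to zero otherwise. Its $C^1$ norm is uniformly bounded, so by~\eqref{small}
$$
\int w_\eps\,d\mu_y'=\int F(T)\,d\nu_a+\frac{t^{-3}}2\int E\,d\nu_a+O(t^{-4}).
$$
By Lemma~\ref{alt}, $\nu_a$ is a probability measure and $\int T\,d\nu_a\le-\ln r-\xi_a$. As $F$ is convex and decreasing,
$$
\int F(T)\,d\nu_a\ge F(-\ln r-\xi_a)=w_\eps(y)+O(\rho^\gamma).
$$
Finally, $\int E\,d\nu_a>0$, since $\nu_a$ is concentrated on $|\omega|<\omega_k$. Thus $\int w_\eps\,d\mu'_y-w_\eps(y)\ge ct^{-3}-Ct^{-4}$, and~\eqref{sub} is proved.

4. Suppose that some $g_j$, $j\in J$, admits a $q$-barrier $v$. By Lemma~\ref{global}, we may take it global. Put $L_1=e^L+L+1$ and
$$
D=\Big\{y\in\oG\cap\bigcup_{k\in J}\cO_k:\ r>0,\ \rho\le L_1\rho_0\Big\}.
$$
If $y\in D\cap\Gamma$ and $\rho(y)\le\rho_0$, then $\mu'_y$ is concentrated on $D\cup\bigcup_{k\notin J}\cO_k$.

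After decreasing $\rho_0$, we have $\mu'_y(G)>0$ for all $y\in D\cap\Gamma$. To see this, apply~\eqref{model} to a function $\Phi\ge0$ with compact support in $\{|\omega|<\omega_k\}$ and $\int\Phi\,d\nu_a>0$. Since $v\ge\bB v$ on $\Gamma$ and $v>0$ in $G$, it follows that $v>0$ on $D$.

The set $\{y\in D:\rho\ge\rho_0,\ \rho^\beta\sqrt t\le2\}$ is compact and does not depend on $\eps$. Multiplying $v$ by a constant, we make $v\ge2$ on it. Then~\eqref{upper} shows that $w_\eps\le v$ on $D\cap\{\rho\ge\rho_0\}$ for all $\eps$.

Assume that $M=\sup_D(w_\eps-v)>0$. Since $w_\eps\to-\infty$ uniformly as $r\to0$, the supremum is attained at some $y\in D$. At this point, $\rho(y)<\rho_0$ and $w_\eps(y)>0$. If $y\in G$, then $(P-q)(w_\eps-v)>0$ near $y$ by~\eqref{sub}, contrary to the maximum principle. If $y\in\Gamma$, then~\eqref{sub} and $v(y)\ge\int v\,d\mu'_y$ give
$$
M=w_\eps(y)-v(y)<\int(w_\eps-v)\,d\mu_y'\le M,
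$$
which is also impossible. Hence $w_\eps\le v$ on $D$.

Letting $\eps\to0$, we obtain $v\ge1+t^{-1}-r^\beta\sqrt t$ on the ray $z=0$, $\omega=0$ near $g_j$. Therefore $v(g_j)\ge1$, whereas a barrier vanishes at $g_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Combine Lemmas~\ref{suff} and~\ref{nec}.
\end{proof}

\section{Nonlocal Problems in Spaces of Continuous Functions}\label{s4}

Throughout this section, only Conditions~\ref{c1} and~\ref{c2} are assumed.

\begin{lemma}\label{usc}
Let $w\ge0$ be upper semicontinuous on $\oG$, with $w=0$ on $\cK$ and $w\le\bB w$ on $\Gamma$. Then $w$ attains its maximum at a point of $G$.
\end{lemma}
\begin{proof}
Otherwise $M=\max w>0$, and $Z=\{w=M\}$ is a nonempty compact subset of $\Gamma$. For $y\in Z$, the inequality $M\le\bB w(y)$ forces $\mu(y,Z)=1$. This contradicts Condition~\ref{c2}.
\end{proof}

\begin{corollary}\label{pos}
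If $f\ge0$, then every solution of~\eqref{prob} is nonnegative. In particular, problem~\eqref{prob} has at most one solution for any $f$.
\end{corollary}
\begin{proof}
By Lemma~\ref{usc}, the function $\max(-u,0)$ attains its maximum in $G$. By the maximum principle, this maximum is zero.
\end{proof}

We say that a family $\{u_m\}\subset C_\cK(\oG)$ \emph{vanishes uniformly on} $\cK$ if $\sup_m|u_m(y)|\to0$ as $y\to g$, for each $g\in\cK$.

\begin{lemma}\label{conv}
Let $q>0$, and let a bounded sequence of nonnegative functions $w_m\in C_\cK(\oG)$ vanish uniformly on $\cK$. Suppose that, as $m\to\infty$,

{\rm(a)} $w_m\le\bH_qw_m+o(1)$ uniformly on $\oG$;

{\rm(b)} $w_m\le\bB w_m+o(1)$ uniformly on compact subsets of $\Gamma$.

\noindent Then $\|w_m\|\to0$.
\end{lemma}
\begin{proof}
1. Put $w(y)=\limsup_{m\to\infty,\,\eta\to y}w_m(\eta)$. This function is upper semicontinuous and vanishes on $\cK$. Its maximum is $M=\limsup\|w_m\|$.

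Choose continuous functions $\varphi_i$ decreasing to $w$. By Dini's theorem, $\delta_i=\max_\cK\varphi_i\to0$; if $\cK=\varnothing$, we put $\delta_i=0$. The function $\tilde\varphi_i=\max(\varphi_i-\delta_i,0)$ lies in $C_\cK(\oG)$. For fixed $i$, compactness gives $w_m\le\tilde\varphi_i+\delta_i+o(1)$ uniformly on $\oG$.

2. Fix $y\in\Gamma$. Take $\zeta\in C(\pG)$ with compact support in $\Gamma$ such that $0\le\zeta\le1$ and $\zeta(y)=1$. By Condition~\ref{c2}, the function
$$
\Psi=\zeta\,(\bB\tilde\varphi_i+\delta_i)+(1-\zeta)M
$$
is continuous on $\pG$. By (b), $w_m\le\Psi+o(1)$ on $\pG$. By (a), $w_m\le\bH_q\Psi+o(1)$ on $\oG$. As $\bH_q\Psi$ is continuous, we get $w(y)\le\Psi(y)\le\bB\varphi_i(y)+\delta_i$. Letting $i\to\infty$ yields $w\le\bB w$ on $\Gamma$.

3. By Lemma~\ref{usc}, $w=M$ at some point of $G$. On the other hand, (a) implies $w\le M\bH_q1$. In view of~\eqref{RH}, $M=0$.
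\end{proof}

We approximate problem~\eqref{prob} as follows. Choose $\zeta_m\in C(\pG)$ with compact supports in $\Gamma$ such that $0\le\zeta_m\le1-1/m$ and $\zeta_m\to1$ uniformly on compact subsets of $\Gamma$. For $f\in C(\oG)$, the map $u\mapsto\bR_qf+\bH_q(\zeta_m\bB u)$ is a strict contraction of $C_\cK(\oG)$. Its fixed point satisfies
\begin{equation}\label{approx}
u_m=\bR_qf+\bH_q(\zeta_m\bB u_m).
\end{equation}
Suppose that a function $V\in W$ satisfies
\begin{equation}\label{major}
V\ge0,\qquad qV-PV\ge|f|\ \text{ in }G,\qquad \bB V\le V\ \text{ on }\Gamma .
\end{equation}
By the maximum principle, the above map preserves the nonempty closed set $\{u\in C_\cK(\oG):|u|\le V\}$. Hence $|u_m|\le V$. A constant $V$ gives $\|u_m\|\le\|f\|/q$.

\begin{lemma}\label{exist}
If the functions~\eqref{approx} vanish uniformly on $\cK$, then they converge uniformly to a solution of~\eqref{prob}.
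\end{lemma}
\begin{proof}
Take any two sequences of indices $m',m''\to\infty$ and put $w=|u_{m'}-u_{m''}|$. Then $w\le\bH_qw$ on $\oG$, and
$$
w\le\bB w+(2-\zeta_{m'}-\zeta_{m''})\|f\|/q\quad\text{on }\Gamma .
$$
By Lemma~\ref{conv}, $\|w\|\to0$. Thus $u_m$ is a Cauchy sequence. Its limit $u\in C_\cK(\oG)$ satisfies $u=\bB u$ on $\Gamma$ and $u=\bR_qf+\bH_qu$. So $u$ solves~\eqref{prob}.
\end{proof}

\begin{theorem}\label{solv}
Let $q_0>0$, and let each point of $\cK$ admit a $q_0$-barrier. Let $f\in C_B(\oG)$, or let $f$ be continuous with compact support in $G$. Then, for every $q\ge2q_0$, problem~\eqref{prob} has a unique solution $u^q$, and $\|u^q\|\le\|f\|/q$. The family $\{qu^q:q\ge2q_0\}$ vanishes uniformly on $\cK$.
\end{theorem}
\begin{proof}
1. Fix $g\in\cK$ and a global $q_0$-barrier $v$ at $g$. The set $Z=\{v=0\}$ is a compact subset of $\pG$. We show that $f=0$ on $Z$; this needs proof only for $f\in C_B(\oG)$.

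If $y\in Z\cap\Gamma$, then $\bB v(y)=0$, so $\mu(y,\cdot)$ is concentrated on $Z$. Hence the function equal to $|f|$ on $Z$ and to zero elsewhere satisfies the assumptions of Lemma~\ref{usc}. It vanishes in $G$, and therefore everywhere.

2. Consequently, for each $\eps>0$ there is $C_\eps>0$ with $|f|\le\eps+C_\eps v$ on $\oG$. For $q\ge2q_0$, the function $V=(\eps+2C_\eps v)/q$ satisfies~\eqref{major}, because
$$
qV-PV\ge\eps+2C_\eps(1-q_0/q)v\ge|f| .
$$
Thus $q|u_m|\le\eps+2C_\eps v$ for all $m$ and all $q\ge2q_0$. Since $v(g)=0$ and $\eps$ and $g$ are arbitrary, the functions $qu_m$ vanish on $\cK$ uniformly in $m$ and $q$. It remains to apply Lemma~\ref{exist} and Corollary~\ref{pos}.
\end{proof}

\section{Existence of Feller Semigroups}\label{s5}

Define the operator $\bP_B$ in $C_B(\oG)$ by
$$
\bP_Bu=Pu,\qquad \Dom(\bP_B)=\{u\in C_B(\oG)\cap W:Pu\in C_B(\oG)\}.
$$
In the setting of~\cite{G}, this is the operator studied there. The identity $u=\bR_1(u-Pu)+\bH_1u$ shows that $\bP_B$ is closed, so passing to the closure changes nothing.

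\begin{lemma}\label{dense}
Let Conditions~\ref{c1} and~\ref{c2} hold, and let each point of $\cK$ admit a $q_0$-barrier. Then $\Dom(\bP_B)$ is dense in $C_B(\oG)$.
\end{lemma}
\begin{proof}
Let $f\in C_B(\oG)$, and let $u^q$ be given by Theorem~\ref{solv}. Then $u^q\in\Dom(\bP_B)$ and
$$
qu^q-f=\bH_q(qu^q-f)+\mathbf D_qf,\qquad \mathbf D_qf=q\bR_qf+\bH_qf-f .
$$
The operators $\mathbf D_q$ have norm at most $3$ in $C(\oG)$. For $\varphi\in C^2(\bbR^n)$, we have $\mathbf D_q\varphi=\bR_qP\varphi$, which tends to zero as $q\to\infty$. Such functions are dense in $C(\oG)$, so $\|\mathbf D_qf\|\to0$.

By~\eqref{RH}, the functions $w^q=|qu^q-f|$ satisfy $w^q\le\bH_{q_0}w^q+o(1)$ on $\oG$. They also satisfy $w^q\le\bB w^q$ on $\Gamma$. By Theorem~\ref{solv}, they are bounded and vanish uniformly on $\cK$. Lemma~\ref{conv} now gives $\|qu^q-f\|\to0$ as $q\to\infty$.
\end{proof}

We come to the main results.

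\begin{theorem}\label{main1}
Let Conditions~\ref{c1} and~\ref{c2} hold. Then the following statements are equivalent.

{\rm(a)} The operator $\bP_B$ generates a Feller semigroup on $C_B(\oG)$.

{\rm(b)} Problem~\eqref{prob} is solvable for some $q>0$ and some $f\in C(\oG)$, $f\ge0$, $f\not\equiv0$.

{\rm(c)} For some $q>0$, each point of $\cK$ admits a $q$-barrier.
\end{theorem}
\begin{proof}
1. If (a) holds, then $C_B(\oG)$ contains a nonnegative function $f\not\equiv0$, and Theorem~\ref{HY} gives (b).

2. Let $u$ be the solution from (b). By Corollary~\ref{pos}, $u\ge0$, and by the maximum principle $u>0$ in $G$. Hence $u$ is a $q$-barrier at every point of $\cK$, and (c) holds.

3. Let (c) hold. Apply Theorem~\ref{solv} and Corollary~\ref{pos} to a compactly supported $f\ge0$, $f\not\equiv0$. This shows that $C_B(\oG)$ contains a nontrivial nonnegative function. The same two statements, applied to $f\in C_B(\oG)$, show that $(q\bI-\bP_B)^{-1}$ exists for all large $q$, is nonnegative, and has norm at most $1/q$. The domain is dense by Lemma~\ref{dense}. Theorem~\ref{HY} yields (a).
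\end{proof}

\begin{theorem}\label{main2}
Let Conditions~\ref{c1} and~\ref{c2} hold, and let $\cK$ be a union of orbits in the sense of Condition~\ref{c3}. Then $\bP_B$ generates a Feller semigroup on $C_B(\oG)$ if and only if Condition~\ref{c4} holds for each of these orbits. If it fails for one of them, then problem~\eqref{prob} has no solution for any $q>0$ and any $f\in C(\oG)$, $f\ge0$, $f\not\equiv0$.
\end{theorem}
\begin{proof}
This follows from Theorems~\ref{local} and~\ref{main1}.
\end{proof}

\begin{remark}
Suppose that at each $g_j$ one of the measures $\nu_{(j,1)}$, $\nu_{(j,2)}$ has mass less than one. Then Condition~\ref{c4} holds, by part 2 of Lemma~\ref{alt}. Together with Remark~\ref{atomic}, this gives Theorem~5.1 of~\cite{G} and its extension to edges in $\bbR^n$.

Now let $N=1$, and let $\nu_{(1,\sigma)}$ be the unit atom at $\omega=(-1)^\sigma(\omega_1-\vartheta_\sigma)$, $s=\ln\chi_\sigma$. The off-diagonal entries of $A$ are $\vartheta_1/(2\omega_1)$ and $\vartheta_2/(2\omega_1)$. The stationary vector is therefore proportional to $(1/\vartheta_1,1/\vartheta_2)$, and Condition~\ref{c4} becomes~\eqref{onecorner}. The third example of~\cite{Gn} is the borderline case $\chi_1=\chi_2=1$.

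In the atomic plane setting of~\cite{G}, the space $C_B(\oG)$ contains all continuous functions supported in a disk in $G$ that misses the curves of atoms. Hence, when Condition~\ref{c4} fails there, $q\bI-\bP_B$ is not onto for any $q>0$.
\end{remark}

Theorem~\ref{main1} also gives a sufficient condition that involves neither orbits nor H\"older continuity. The function $h$ below plays the part of the auxiliary function in~\cite[Lemma 4.1]{G}.

\begin{corollary}\label{loss}
Let Conditions~\ref{c1} and~\ref{c2} hold. Then $\bP_B$ generates a Feller semigroup in each of the following cases.

1. $\cK=\varnothing$.

2. For every $u\in C_\cK(\oG)$, we have $\bB u(y)\to0$ as $\dist(y,\cK)\to0$. In addition, there are constants $C$ and $\theta\in(0,1)$ and a function $h\in C(\oG\setminus\cK)\cap W^2_{n,\loc}(G)$ such that $1\le h\le C$, $Ph\le C$, and $\bB h\le\theta h$ on $\Gamma$ near $\cK$.
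\end{corollary}
\begin{proof}
In the first case, statement (c) of Theorem~\ref{main1} is vacuous. In the second case, take $q=C$, so that $Ph\le qh$. Consider the functions~\eqref{approx} with $f=1$, and put
$$
M=\limsup_{0<\dist(y,\cK)\to0}\ \sup_m|u_m(y)|/h(y).
$$
Let $M'>M$. Then $|u_m|\le M'h+\varphi$ on $\oG\setminus\cK$ for some nonnegative $\varphi\in C_\cK(\oG)$ independent of $m$. Since $|u_m|\le\bB|u_m|$ on $\Gamma$, we get $|u_m|\le\theta M'h+\Psi$ on $\Gamma$. Here $\Psi\in C(\pG)$ is nonnegative, vanishes on $\cK$, and does not depend on $m$.

The maximum principle gives $|u_m|\le\theta M'h+\bH_q\Psi+\bR_q1$ on $\oG\setminus\cK$. Thus $M\le\theta M'$ for every $M'>M$, and so $M=0$. By Lemma~\ref{exist}, statement (b) of Theorem~\ref{main1} holds.
\end{proof}

\begin{remark}
Neither part of Condition~\ref{c2} can be omitted from Theorem~\ref{main1}. If $\cK=\varnothing$ and $\mu(y,\cdot)=\delta_y$, then (b) and (c) hold, but $q\bI-\bP_B$ annihilates the range of $\bH_q$. In the second example of~\cite{Gn}, one may take $\cK=\varnothing$. The measure is then concentrated in $G$ and is discontinuous at one point, and there is no Feller semigroup.
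\end{remark}

\begin{remark}
Some rate of convergence in Condition~\ref{c3} is needed, and in the plane the threshold can be located. Let $n=2$, and replace $\rho^\gamma$ by $|\ln r|^{-p}$ in parts 1, 2, and 4 of that condition. If $p>2$, then Theorems~\ref{local} and~\ref{main2} remain true. The proof of Lemma~\ref{suff} is unchanged. In Lemma~\ref{nec}, take
$$
w_\eps=1+t^{-\delta}+\tfrac{\delta}{4}Et^{-2-\delta}-\eps\sqrt t,\qquad 0<\delta<\min(1,p-2).
$$
The same computation gives a gain $ct^{-2-\delta}$ in both inequalities~\eqref{sub}, against errors $O(t^{-p}+t^{-3-\delta})$. In item 4, the set $D\cap\{\rho\ge\rho_0\}$ is now itself compact.

For $p=2$, the theorems are false. Let $P=\Delta$, let $G$ be the angle $|\omega|<\omega_1$ near $g$, and put $t=\ln(1/r)$. On both sides near $g$, let $\bB u=(1-3\omega_1^2t^{-2})\,u(\omega,r)|_{\omega=0}$. Then $A$ is stochastic and $\ell=0$, so Condition~\ref{c4} fails. However, for small $r$ the function $v=t^{-1}+2Et^{-3}$ satisfies $r^2\Delta v=-2t^{-3}+24Et^{-5}<0$ and $\bB v\le v$. Truncated at a small level, it is a barrier at $g$.
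\end{remark}

\begin{remark}
For $n\ge3$, the transformations may have infinite orbits in $\cK$. Theorem~\ref{main1} and Corollary~\ref{loss} still apply in that situation, but we have no explicit criterion for it. We have not considered the integro-differential perturbations of $P$ treated in~\cite{Gb,Gu}, or the holomorphy of the semigroup.
\end{remark}

\end{document}
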